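\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\LND}{LND}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Infinite transitivity on flexible varieties]
{A short proof of infinite transitivity\\ on flexible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14R20; secondary 14L30, 13N15}

\begin{abstract}
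Let $X$ be an irreducible affine variety of dimension at least two.
Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg proved
that transitivity of the special automorphism group on the smooth
locus of $X$ is equivalent both to infinite transitivity and to the
flexibility of $X$. We give a short and elementary proof. A
computation with a local slice shows that the translates of any one
non-constant function separate the points of the open orbit. By
Lagrange interpolation, every $m$-tuple of distinct points of this
orbit then has a dense orbit in $X^m$. The argument covers all
groups generated by a saturated set of locally nilpotent derivations
and having an open orbit.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, the ground field $\kk$ is algebraically closed and has
characteristic zero, and $X$ is an irreducible affine variety with
coordinate ring $A=\cO(X)$. The images of all regular actions of the
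additive group $\G_a$ on $X$ generate a subgroup $\SAut(X)$ of
$\Aut(X)$, known as the \emph{special automorphism group}. A group
action is \emph{infinitely transitive} if, for each $m\ge1$, it is
transitive on ordered $m$-tuples of distinct points.

The model case is the action of $\SAut(\A^n)$ on $\A^n$ for $n\ge2$.
Here one first arranges that a coordinate function takes distinct
values at the given points. Shears built from interpolation
polynomials in this coordinate then move the points independently of
each other. Infinite transitivity on the smooth locus $X_\reg$ was
obtained in \cite{KZ} for hypersurfaces $uv=f(x_1,\ldots,x_n)$, and
in \cite{AKZ1} for cones over flag varieties, for non-degenerate
affine toric varieties and for suspensions.

The latter paper relates this phenomenon to an infinitesimal
condition. One calls $X$ \emph{flexible} if, at each $x\in X_\reg$,
the velocity vectors of the $\G_a$-actions on $X$ span $T_xX$. Our
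purpose is to give a simpler proof of the following result of
Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg.

\begin{thm}[{\cite[Theorem 0.1]{AFKKZ}}]\label{main}
Let $X$ be an irreducible affine variety with $\dim X\ge2$. Then
each of the three properties below implies the other two:
\begin{enumerate}[\rm(i)]
\item $\SAut(X)$ is transitive on $X_\reg$;
\item $\SAut(X)$ is infinitely transitive on $X_\reg$;
\item $X$ is flexible.
\end{enumerate}
\end{thm}

The substance of the theorem is the implication
(i)$\Rightarrow$(ii). Its proof in \cite[\S2]{AFKKZ} starts from
finitely many $\G_a$-subgroups $H_1,\ldots,H_r$ whose vector fields
span all tangent spaces of $X_\reg$. Rosenlicht's theorem provides
an open set on which the orbits of each $H_i$ are separated by
invariants. Two given points are moved into this set and then, by a
case analysis, onto different $H_i$-orbits for every $i$. Finally
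one inducts along a chain of groups fixing more and more points. The
proofs in \cite[\S2]{APS}, for quasi-affine varieties, and in
\cite[\S2]{AKZ2}, for smaller groups, have the same three stages:
generic separation of orbits, a moving lemma with several cases, and
an induction with stabilizers. See \cite{Ar} for a survey.

We need none of these three steps. Instead we show directly that
\emph{any} non-constant function separates two given points of
$X_\reg$ after a suitable special automorphism has been applied to
them (Proposition \ref{sep}). The proof examines the algebra of
those functions that never separate the two points, and it involves
only one derivation and its multiples. With this at hand, the
interpolation of the model case works on $X$. It shows that the
orbit closure of an $m$-tuple of distinct smooth points is stable
under the whole product $\SAut(X)^m$, and so equals $X^m$. As there
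can be only one dense orbit, (ii) follows. Beyond the usual
description of $\G_a$-actions by derivations, the only theorem
quoted for (i)$\Rightarrow$(ii) is that of Chevalley on images of
morphisms. The equivalence with (iii) uses generic smoothness as
well.

Several ingredients are borrowed. Multiplying a derivation by an
invariant in order to move points independently is the basic device
of \cite{KZ,AKZ1,AFKKZ}. The diagonal action on $X^m$ is used in
\cite[\S3]{AKZ2} and, together with interpolation in one variable,
in the work \cite[\S4]{AA} on surfaces. What is new, to our
knowledge, is the direct proof of Proposition \ref{sep} and the
short deduction of the theorem from it.

The paper has two sections. Section \ref{s1} contains known facts on
derivations and orbits, with proofs, and ends with the equivalence
(i)$\Leftrightarrow$(iii). In Section \ref{s2} we prove
(i)$\Rightarrow$(ii) in the more general form of
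\cite[Theorem 2.2]{AFKKZ}.

\section{Flexibility and dense orbits}\label{s1}

\subsection{Locally nilpotent derivations}
A $\kk$-derivation $\p$ of $A$ is \emph{locally nilpotent} if each
element of $A$ is killed by some power of $\p$. Write $\LND(X)$ for
the set of these derivations. They are in bijection with the
$\G_a$-actions on $X$, see \cite[Chapter 1]{Fre}. The action
$(t,x)\mapsto\exp(t\p).x$ belonging to $\p$ is given by
\begin{equation}\label{flow}
f(\exp(t\p).x)=\sum_{j\ge0}\frac{t^j}{j!}\,(\p^jf)(x),
\qquad f\in A.
\end{equation}
Its velocity vector at $x$ is the value $\p(x)\in T_xX$ of the
vector field $\p$, and its ring of invariants is $\ker\p$. The
\emph{conjugate} of $\p$ by $g\in\Aut(X)$ is the derivation
belonging to the action $g\exp(t\p)g^{-1}$. Its value at $g.x$ is
$d_xg(\p(x))$.

For $b\in\ker\p$ we have $(b\p)^j=b^j\p^j$. Hence $b\p$ is locally
nilpotent, and \eqref{flow} gives
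\begin{equation}\label{replica}
\exp(b\p).x=\exp(b(x)\p).x\qquad\text{for all }x\in X.
\end{equation}
As in \cite{AFKKZ}, we call $b\p$ a \emph{replica} of $\p$.

A \emph{local slice} of $\p$ is an element $s\in A$ with $\p s\ne0$
and $\p^2s=0$. If $\p f\neq0$, then the next to last nonzero term of
the sequence $f,\p f,\p^2f,\ldots$ is a local slice. The next lemma
is classical, cf.\ \cite[Principle 11]{Fre}.

\begin{lem}\label{slice}
Let $\p\in\LND(X)$.
\begin{enumerate}[\rm(a)]
\item If $s$ is a local slice of $\p$ and $a=\p s$, then
$A\subseteq(\ker\p)[s,1/a]$.
\item If $\dim X\ge2$, then $\ker\p$ contains a non-constant
function.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f\in A$ satisfy $\p^{d+1}f=0$. We use induction on $d$, the
case $d=0$ being clear. For $d\ge1$ put $c=\p^df\in\ker\p$. Since
$\p^d(s^d)=d!\,a^d$, the element $a^df-cs^d/d!$ is killed by $\p^d$.
By induction it lies in $(\ker\p)[s,1/a]$, and then so does $f$.

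(b) If $\ker\p=\kk$, then $\p\ne0$, so $\p$ has a local slice $s$.
By (a) we get $A=\kk[s]$, contrary to $\dim X\ge2$.
\end{proof}

\subsection{Orbit closures}

\begin{nota}
For a subset $\cN\subseteq\LND(X)$ let $G=\langle\cN\rangle$ be the
group generated by all $\exp(t\p)$ with $t\in\kk$ and $\p\in\cN$.
Thus $\SAut(X)=\langle\LND(X)\rangle$. We let $G$ act diagonally on
$X^m$, $m\ge1$. A point $z\in X^m$ and a finite sequence
$D=(\p_1,\ldots,\p_r)$ in $\cN$ define a morphism
\[
\varphi_{D,z}\colon\A^r\to X^m,\qquad
(t_1,\ldots,t_r)\mapsto\exp(t_1\p_1)\cdots\exp(t_r\p_r).z\,.
\]
The orbit $G.z$ is the union of the images of these morphisms.
\end{nota}

The following argument goes back to Ramanujam \cite[Lemma 2]{Ra};
see also \cite[Proposition 1.3]{AFKKZ}.

\begin{lem}\label{orbit}
For every $z\in X^m$ there is a sequence $D$ such that the image of
$\varphi_{D,z}$ is dense in $\overline{G.z}$. Consequently
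$\overline{G.z}$ is irreducible, and $G$ has at most one dense orbit
in $X^m$.
\end{lem}

\begin{proof}
The closure $Y_D$ of the image of $\varphi_{D,z}$ is irreducible.
Choose $D$ with $\dim Y_D$ maximal. For any sequence $D'$, the
concatenation $DD'$ satisfies $Y_{DD'}\supseteq Y_D\cup Y_{D'}$. By
maximality $Y_{DD'}=Y_D$, so $Y_{D'}\subseteq Y_D$. Hence
$Y_D=\overline{G.z}$.

By Chevalley's theorem, the image of a morphism of varieties
contains a dense open subset of its closure. So every dense orbit
contains a dense open subset of $X^m$, and any two such orbits meet.
\end{proof}

\subsection{Flexible points}
The next statement, with essentially this proof, is contained in
\cite[Proposition 1.8 and Corollary 1.11]{AFKKZ}. It plays no role
in the implication (i)$\Rightarrow$(ii).

\begin{prop}\label{flex}
Suppose that $\cN$ is stable under conjugation by
$G=\langle\cN\rangle$, and let $x\in X_\reg$. Then $G.x$ is dense in
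$X$ if and only if the vectors $\p(x)$, $\p\in\cN$, span $T_xX$.
\end{prop}

\begin{proof}
In characteristic zero, a morphism between smooth irreducible
varieties is dominant if and only if its differential is surjective
at some point, see \cite[III, 10.4 and 10.5]{Ha}. We apply this to
$\varphi=\varphi_{D,x}\colon\A^r\to X_\reg$, where
$D=(\p_1,\ldots,\p_r)$.

If $\p_1(x),\ldots,\p_r(x)$ span $T_xX$, then $d_0\varphi$ is
surjective, and so $G.x$ is dense.

Conversely, let $G.x$ be dense. By Lemma \ref{orbit} we can choose
$D$ with $\varphi$ dominant, and then $t\in\A^r$ with $d_t\varphi$
surjective. Put $g_i=\exp(t_1\p_1)\cdots\exp(t_{i-1}\p_{i-1})$, and
let $e_i$ be the $i$th unit vector of $\A^r$. For $\tau\in\kk$ we
have
\[
\varphi(t+\tau e_i)=g_i\exp(\tau\p_i)g_i^{-1}.\varphi(t).
\]
So the $i$th partial derivative of $\varphi$ at $t$ is the value at
$\varphi(t)$ of the conjugate of $\p_i$ by $g_i$. Hence the fields
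in $\cN$ span the tangent space at the point $\varphi(t)\in G.x$. By
conjugation they do so at $x$.
\end{proof}

\begin{cor}\label{onethree}
Properties {\rm(i)} and {\rm(iii)} of Theorem \ref{main} are
equivalent.
\end{cor}

\begin{proof}
By Proposition \ref{flex} for $\cN=\LND(X)$, flexibility means that
every point of $X_\reg$ has a dense $\SAut(X)$-orbit. By Lemma
\ref{orbit} this holds exactly when $X_\reg$ is a single orbit.
\end{proof}

\section{Infinite transitivity on a dense orbit}\label{s2}

\subsection{The main theorem}
In this section $\cN\subseteq\LND(X)$ is a set that contains all
replicas of its members, and we assume that $G=\langle\cN\rangle$
has a dense orbit $O$ in $X$.

\begin{thm}\label{inf}
If $\dim X\ge2$, then $G$ is infinitely transitive on $O$.
\end{thm}

This is \cite[Theorem 2.2]{AFKKZ}.\footnote{There $\cN$ is required
to be \emph{saturated}, that is, stable also under conjugation by
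$G$. This extra condition is known to be inessential, see
\cite[\S1]{AKZ2}.} For $\cN=\LND(X)$ and $O=X_\reg$ it gives the
implication (i)$\Rightarrow$(ii) of Theorem \ref{main}. The converse
implication is trivial, so Theorem \ref{main} follows from Theorem
\ref{inf} and Corollary \ref{onethree}.

The key to Theorem \ref{inf} is a statement about two points and one
function.

\begin{prop}\label{sep}
Let $x,y\in O$ be distinct points and let $f\in A$ be non-constant.
Then $f(g.x)\ne f(g.y)$ for some $g\in G$.
\end{prop}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{inf}]
Let $z\in O^m$ have pairwise distinct entries, and let
$Y=\overline{G.z}\subseteq X^m$. By Lemma \ref{orbit} there is at
most one dense orbit in $X^m$, so it is enough to show that $Y=X^m$.

Fix $\p\in\cN$ and, using Lemma \ref{slice}(b), a non-constant
$f\in\ker\p$. For $i\ne j$ the open subset
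\[
\{y=(y_1,\ldots,y_m)\in Y:\ f(y_i)\ne f(y_j)\}
\]
of $Y$ is non-empty by Proposition \ref{sep}. As $Y$ is irreducible,
the intersection $U$ of these subsets is dense in $Y$.

Let $t_1,\ldots,t_m\in\kk$. For each $y\in U$, Lagrange
interpolation gives a polynomial $P$ with $P(f(y_i))=t_i$ for all
$i$. The replica $P(f)\p$ lies in $\cN$ and $Y$ is $G$-stable, so by
\eqref{replica}
\[
\bigl(\exp(t_1\p).y_1,\ \ldots,\ \exp(t_m\p).y_m\bigr)
=\exp(P(f)\p).y\ \in\ Y.
\]
Thus the automorphism $\exp(t_1\p)\times\cdots\times\exp(t_m\p)$ of
$X^m$ maps $U$ into $Y$, and by continuity it maps $Y$ into $Y$.
Every element of $G^m$ is a product of such automorphisms, for
various $\p\in\cN$ and $t_i\in\kk$. Therefore $Y$ contains
$G^m.z=O^m$, which is dense in $X^m$.
\end{proof}

\subsection{Proof of Proposition \ref{sep}}
Consider the $\kk$-subalgebra
\[
R=\{h\in A:\ h(g.x)=h(g.y)\text{ for all }g\in G\}
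\]
of $A$. Replacing $g$ by $\exp(t\delta)g$ and comparing the
coefficients of $t$ in \eqref{flow}, we see that
\begin{equation}\label{stable}
\delta(R)\subseteq R\qquad\text{for every }\delta\in\cN.
\end{equation}

Assume, contrary to the assertion, that $f\in R$. Since $f$ is not
constant on the dense orbit $O$, there is $\p\in\cN$ with
$\p f\ne0$. One of the elements $f,\p f,\p^2f,\ldots$ is a local
slice $s$ of $\p$. By \eqref{stable}, both $s$ and $a=\p s$ lie in
$R$. Applying \eqref{stable} to the replicas of $\p$, we also get
\[
ab=(b\p)(s)\in R\qquad\text{for every }b\in\ker\p.
\]
Hence, by Lemma \ref{slice}(a),
\[
A\subseteq(\ker\p)[s,1/a]\subseteq R[1/a].
\]

As $G.x=O$ is dense and $a\ne0$, we can choose $g\in G$ with
$a(g.x)\ne0$. Every $h\in A$ satisfies $a^Nh\in R$ for some $N$, and
$a(g.x)=a(g.y)$. It follows that $h(g.x)=h(g.y)$ for all $h\in A$.
So $g.x=g.y$, which contradicts $x\ne y$. \qed

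\medskip
This completes the proof of Theorems \ref{inf} and \ref{main}.

\subsection{Complements}
In \cite{AFKKZ}, Theorem \ref{inf} is derived from a more precise
result on vector fields with prescribed zeros. It can be recovered
by arguing in the opposite direction.

\begin{cor}[{\cite[Theorem 2.5]{AFKKZ}}]
Suppose that $n=\dim X\ge2$ and that $\cN$ is also stable under
conjugation by $G$. Let $Z\subseteq O$ be finite, and let $\cN_Z$
consist of the fields in $\cN$ that vanish on $Z$. Then
$\langle\cN_Z\rangle$ is transitive on $O\setminus Z$.
\end{cor}

\begin{proof}
The dense orbit $O$ meets $X_\reg$, so it lies in $X_\reg$. The
group $\langle\cN_Z\rangle$ fixes $Z$ pointwise. Hence it preserves
$O\setminus Z$, and $\cN_Z$ is stable under conjugation by it. By
Proposition \ref{flex} and Lemma \ref{orbit}, it suffices to show
that $\cN_Z$ spans $T_xX$ for each $x\in O\setminus Z$.

By Proposition \ref{flex} there are $\p_1,\ldots,\p_n\in\cN$ that
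span $T_xX$. Choose non-constant $f_i\in\ker\p_i$ with $f_i(x)=0$.
The product $f_1\cdots f_n$ is nonzero at infinitely many points of
$O$. So Theorem \ref{inf} gives $g\in G$ such that $g.x=x$ and no
$f_i$ has a zero on $g.Z$. Take polynomials $P_i$ that vanish on
$f_i(g.Z)$ and satisfy $P_i(0)=1$. The replicas $P_i(f_i)\p_i$
vanish on $g.Z$ and span $T_xX$. Their conjugates by $g^{-1}$ lie in
$\cN_Z$ and still span $T_xX$.
\end{proof}

\begin{rem}
Theorem \ref{main} was extended to quasi-affine varieties in
\cite[Theorem 2]{APS} and \cite[Theorem 1.11]{FKZ}. Our proof
applies to them as well, provided that $\LND(X)$ is taken to be the
set of those derivations of $A=\cO(X)$ that come from $\G_a$-actions
on $X$. This set is closed under replicas, because $b\p$ comes from
the action $(t,x)\mapsto\exp(tb(x)\p).x$. Finite generation of $A$
was never used. We needed only that $A$ is a domain of transcendence
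degree $\dim X$ whose elements separate the points of $X$.
\end{rem}

\end{document}
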